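# A SHORT PROOF OF THE VARIATIONAL PRINCIPLE FOR QUASILOCAL AND ALMOST GIBBSIAN MEASURES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the variational principle of Külske, Le Ny and Redig for translation-invariant quasilocal specifications, and of their formula for the relative entropy density in the almost Gibbsian setting. The proof uses the DLR equations, Jensen's inequality and bounded convergence, and involves neither a potential nor a pressure. We obtain the existence of the relative entropy density, and its vanishing between phases, by interpolating between samples of the two measures being compared. For the converse we test the relative entropy on a product of local functions. The argument also identifies two situations in which one hypothesis of the almost Gibbsian theorem is automatic.

**1. Introduction.** The translation-invariant phases of a lattice spin system can be described locally, by their conditional probabilities, or globally, as minimizers of a free energy. For absolutely summable potentials the two descriptions agree (see [11] and [7], Chapter 15). The local description, however, needs only a specification $\gamma$, and a translation-invariant continuous specification need not come from a translation-invariant absolutely summable potential [1]. It is therefore natural to ask for a variational principle stated in terms of $\gamma$ alone.

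For lattice gases with positive continuous conditional probabilities, a free energy characterization goes back to Sullivan [14]; see also Föllmer [6]. The form now in use (e.g., in [12]) is Theorem 4.1 of Külske, Le Ny and Redig [10]. It says that if $\gamma$ is quasilocal and $\nu$ is a translation-invariant measure consistent with $\gamma$, then the relative entropy density $h(\mu|\nu)$ exists for every translation-invariant $\mu$, and vanishes exactly when $\mu$ is consistent with $\gamma$. They deduce this from their Theorems 3.3 and 3.4, which allow $\gamma$ to have discontinuities.

The proof in [10] has three stages. Relative energies are first telescoped against the all-plus configuration, uniformly in the boundary condition. Next, the probability of an all-plus box is shown to have a decay rate common to all phases. This uses Kozlov's vacuum potential [8], estimates on partition functions and an approximation by finite-range pressures. Finally, the implication from zero relative entropy to consistency is taken from [7], Theorem 15.37, where it rests on an $L^1$ estimate for densities in suitably chosen volumes. The treatment of this implication by van Enter and Verbitskiy [5] starts from the same estimate. Another approach to the existence of $h(\mu|\nu)$ is Pfister's theory of asymptotically decoupled measures [13].

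In this article we reprove all the theorems of Sections 3 and 4 of [10], with one change at each stage.

First, we telescope the marginals of a measure instead of the kernels of $\gamma$, so that no boundary conditions appear. The telescoping is Sullivan's method [14], and the convergence of conditional probabilities that we combine with it appears in [5], Theorem 4.3.

Second, we draw the reference configuration from $\nu$ itself. Random reference configurations were introduced in [10], Section 3.4, to handle disordered systems. With our choice the decay rate is just the entropy of $\nu$, and the difference between the rates for two phases is a relative entropy, whose sign is known. The whole second stage disappears.

Third, we replace the density estimate by one application of Jensen's inequality to a product of local functions of $\nu$-mean at most one. The factors are local versions of the ratios in the Donsker–Varadhan functional [4]. Testing relative entropy on translates of a local function is a familiar device, used for instance by Chazottes and Redig [3] under a Gaussian concentration hypothesis. No such hypothesis is needed here.

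Section 2 fixes the notation. Section 3 treats specifications that may be discontinuous, and Section 4 deduces the variational principle for quasilocal ones. Section 5, on which nothing else depends, illustrates the hypotheses with disordered spin systems. The results of [10] on potentials for such systems are not reproved.

## 2. Preliminaries.

2.1. *Configuration space.* Let $E$ be a finite set and $\Omega=E^{\mathbb Z^d}$. For $V\subset\mathbb Z^d$ we write $\omega_V$ for the restriction of $\omega$ to $V$ and $\mathcal F_V$ for the $\sigma$-field it generates. For finite $V$, $\rho(\omega_V)$ is the $\rho$-probability of the corresponding cylinder. A function is *local* if it depends on finitely many spins. Translations act by $(\tau_x\omega)(y)=\omega(x+y)$ and $\tau_xf=f\circ\tau_x$, and $\mathcal M^+_{1,\mathrm{inv}}$ is the set of translation-invariant probability measures. We order $\mathbb Z^d$ lexicographically and put $B_k=[-k,k]^d\cap\mathbb Z^d$.

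Limits in $\Lambda$ are taken along an arbitrary fixed Van Hove sequence, for example the cubes. Thus, for each $k$, all but $o(|\Lambda|)$ sites $x\in\Lambda$ satisfy $x+B_k\subset\Lambda$. Let $a(V)$ be a bounded function of the finite sets $V\ni0$. It follows at once that

$$
\lim_{k\to\infty}\,\sup_{V\supset B_k}|a(V)-a_\infty|=0
\quad\Longrightarrow\quad
\lim_\Lambda\frac1{|\Lambda|}\sum_{x\in\Lambda}a(\Lambda-x)=a_\infty .
\tag{2.1}
$$

2.2. *Specifications.* A specification $\gamma$ is a family of probability kernels $\gamma_\Delta$, indexed by the finite sets $\Delta$. The kernel $\gamma_\Delta$ resamples the spins in $\Delta$ with a law depending only on those outside, and $\gamma_{\Delta'}\gamma_\Delta=\gamma_{\Delta'}$ for $\Delta\subset\Delta'$. We write $\gamma_0(a|\omega)$ for the probability that $\gamma_{\{0\}}$ puts the value $a$ at the origin.

As in [10], all specifications are translation-invariant and nonnull. We use these properties in the form

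$$
\gamma_{\Delta+x}(\tau_xf)=\tau_x(\gamma_\Delta f),\qquad \gamma_0(a|\omega)\ge c>0 .
$$

A probability measure $\rho$ is *consistent* with $\gamma$, written $\rho\in\mathcal G(\gamma)$, if it satisfies the DLR equations $\rho(\gamma_\Delta f)=\rho(f)$ for all finite $\Delta$ and all local $f$. These equations then extend to all bounded measurable $f$. We set $\mathcal G_{\mathrm{inv}}(\gamma)=\mathcal G(\gamma)\cap\mathcal M^+_{1,\mathrm{inv}}$.

Let $\Omega_\gamma$ be the set of configurations at which every function $\gamma_\Delta f$, with $f$ local, is continuous. The specification is *quasilocal* if $\Omega_\gamma=\Omega$. A measure in $\mathcal G(\gamma)$ that is carried by $\Omega_\gamma$ is called *almost Gibbs*.

For $\rho\in\mathcal G(\gamma)$, a finite set $W\not\ni0$ and $a\in E$, the DLR equation at the origin gives

$$
\rho(a_{\{0\}}\omega_W)=\int_{\{\zeta:\ \zeta_W=\omega_W\}}\gamma_0(a|\zeta)\,\rho(d\zeta).
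\tag{2.2}
$$

The same holds at every site, so by induction $\rho(\omega_V)\ge c^{|V|}>0$ for all finite $V$.

2.3. *Relative entropy and variational principle.* For $\mu\in\mathcal M^+_{1,\mathrm{inv}}$ and $\nu\in\mathcal G_{\mathrm{inv}}(\gamma)$, put

$$
H_\Lambda(\mu)=-\int\log\mu(\sigma_\Lambda)\,\mu(d\sigma),\qquad
h_\Lambda(\mu|\nu)=\int\log\frac{\mu(\sigma_\Lambda)}{\nu(\sigma_\Lambda)}\,\mu(d\sigma).
$$

Jensen's inequality gives $h_\Lambda(\mu|\nu)\ge0$. The *relative entropy density* is $h(\mu|\nu)=\lim_\Lambda h_\Lambda(\mu|\nu)/|\Lambda|$, when this limit exists.

The entropy $h(\mu)=\lim_\Lambda H_\Lambda(\mu)/|\Lambda|$ always exists. To recall why, let $a(V)$ be the conditional entropy of $\sigma(0)$ given the spins at the sites $y<0$ of $V$. It is bounded and decreasing in $V$, and the chain rule gives $H_\Lambda(\mu)=\sum_{x\in\Lambda}a(\Lambda-x)$. So (2.1) applies, with $a_\infty=\inf_Va(V)$.

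DEFINITION 2.1 ([10], Definition 2.11). Let $\nu\in\mathcal G_{\mathrm{inv}}(\gamma)$ and $\mathcal M\subset\mathcal M^+_{1,\mathrm{inv}}$. The triple $(\gamma,\nu,\mathcal M)$ satisfies the *variational principle* if, for each $\mu\in\mathcal M$, the density $h(\mu|\nu)$ exists and

$$
\mu\in\mathcal G_{\mathrm{inv}}(\gamma)\iff h(\mu|\nu)=0 .
$$

The implication from left to right is the *first part* of the principle, and its converse is the *second part*.

**3. Variational properties of almost Gibbsian measures.** Throughout this section $\nu\in\mathcal G_{\mathrm{inv}}(\gamma)$ and $\mu\in\mathcal M^+_{1,\mathrm{inv}}$. We do not assume that $\gamma$ is quasilocal.

3.1. *The second part.*

THEOREM 3.1 ([10], Theorem 3.1). *If $\mu(\Omega_\gamma)=1$ and $h(\mu|\nu)=0$, then $\mu\in\mathcal G_{\mathrm{inv}}(\gamma)$.*

PROOF. Fix a finite set $\Delta$ and a local function $g>0$. Take $k$ so large that $B_k$ contains $\Delta$ and the sites on which $g$ depends. Define

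$$
g_k(\omega)=\sup\{\gamma_\Delta g(\zeta):\zeta_{B_k}=\omega_{B_k}\},\qquad u=g/g_k .
$$

The function $g_k$ is $\mathcal F_{B_k\setminus\Delta}$-measurable and lies between $\min g$ and $\max g$. Hence $u$ is positive and $\mathcal F_{B_k}$-measurable, and $\gamma_\Delta u=(\gamma_\Delta g)/g_k\le1$.

Tile $\mathbb Z^d$ by translates of $B_k$, and let $B_k+x_1,\dots,B_k+x_N$ be the tiles contained in $\Lambda$. By the Van Hove property, $N/|\Lambda|\to1/|B_k|$. Put $U_0=1$ and $U_j=\prod_{i\le j}\tau_{x_i}u$. Since $U_{j-1}$ does not depend on the spins in $\Delta+x_j$, the DLR equation in that set gives

$$
\nu(U_j)=\nu\big(U_{j-1}\,\tau_{x_j}(\gamma_\Delta u)\big)\le\nu(U_{j-1}).
$$

So $\nu(U_N)\le1$. As $U_N$ is $\mathcal F_\Lambda$-measurable and $\mu$ is translation-invariant, Jensen's inequality yields

$$
N\mu(\log u)-h_\Lambda(\mu|\nu)
=\int\log\frac{U_N(\sigma)\,\nu(\sigma_\Lambda)}{\mu(\sigma_\Lambda)}\,\mu(d\sigma)
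\le\log\nu(U_N)\le0 .
$$

Dividing by $N$ and using $h(\mu|\nu)=0$, we find $\mu(\log g)\le\mu(\log g_k)$. On $\Omega_\gamma$ we have $g_k\to\gamma_\Delta g$, so by bounded convergence

$$
\mu(\log g)\le\mu(\log\gamma_\Delta g).
$$

Now take $g=1+tf$ with $f$ local. Then $t\,\mu(f)\le t\,\mu(\gamma_\Delta f)+O(t^2)$ for small $t$ of either sign. Therefore $\mu(f)=\mu(\gamma_\Delta f)$. $\square$

3.2. *The relative entropy density: results.* For $\sigma,\xi\in\Omega$, let $\sigma^\xi$ be the configuration equal to $\sigma$ at the sites $x\le0$ and to $\xi$ at the sites $x>0$. Fix a reference measure $\lambda\in\mathcal M^+_{1,\mathrm{inv}}$ and define

$$
D(\sigma,\xi)=\log\frac{\gamma_0(\sigma(0)|\sigma^\xi)}{\gamma_0(\xi(0)|\sigma^\xi)},\qquad
\mathcal E(\mu,\lambda)=\iint D(\sigma,\xi)\,\mu(d\sigma)\lambda(d\xi).
$$

For $\rho\in\mathcal G_{\mathrm{inv}}(\gamma)$, let

$$
e^\lambda_\rho=-\lim_\Lambda\frac1{|\Lambda|}\int\log\rho(\xi_\Lambda)\,\lambda(d\xi),
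$$

when the limit exists. We use the two conditions of [10].

CONDITION C1. $\sigma^\xi\in\Omega_\gamma$ for $\mu\otimes\lambda$-almost every $(\sigma,\xi)$.

CONDITION C2. $\mu\in\mathcal G_{\mathrm{inv}}(\gamma)$ and $\displaystyle\int\log\frac{\mu(\xi_\Lambda)}{\nu(\xi_\Lambda)}\,\lambda(d\xi)=o(|\Lambda|)$.

THEOREM 3.2. *Suppose that $(\mu,\lambda)$ satisfies Condition* C1.

1. *The density $h(\mu|\nu)$ exists if and only if $e^\lambda_\nu$ does, and in that case*

$$
h(\mu|\nu)=-h(\mu)+e^\lambda_\nu-\mathcal E(\mu,\lambda).
\tag{3.1}
$$

2. *If also $\mu\in\mathcal G_{\mathrm{inv}}(\gamma)$, then $e^\lambda_\mu$ exists and*

$$
h_\Lambda(\mu|\nu)=\int\log\frac{\mu(\xi_\Lambda)}{\nu(\xi_\Lambda)}\,\lambda(d\xi)+o(|\Lambda|).
\tag{3.2}
$$

*In particular, $h(\mu|\nu)=e^\lambda_\nu-e^\lambda_\mu$ whenever $e^\lambda_\nu$ exists.*

THEOREM 3.3. *Under Conditions* C1 *and* C2, *we have $h(\mu|\nu)=0$, and $e^\lambda_\nu$ exists and equals $e^\lambda_\mu$. Moreover, $h(\alpha|\nu)$ exists for every $\alpha\in\mathcal M^+_{1,\mathrm{inv}}$ such that $(\alpha,\lambda)$ satisfies Condition* C1.

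When $\lambda$ is the point mass at the all-plus configuration, these statements give Theorems 3.3 and 3.4 of [10]. For general $\lambda$ they give Theorems 3.9 and 3.10 there.

3.3. *Proofs.* Both theorems follow from one lemma.

LEMMA 3.4. *If $(\mu,\lambda)$ satisfies Condition* C1, *then for every $\rho\in\mathcal G_{\mathrm{inv}}(\gamma)$,*

$$
\lim_\Lambda\frac1{|\Lambda|}\iint\log\frac{\rho(\sigma_\Lambda)}{\rho(\xi_\Lambda)}\,\mu(d\sigma)\lambda(d\xi)=\mathcal E(\mu,\lambda).
$$

PROOF. For a finite set $V\ni0$, write $\rho(a|\omega_{V\setminus0})$ for the conditional probability of the value $a$ at the origin given the other spins in $V$, and put

$$
D_V(\sigma,\xi)=\log\frac{\rho\big(\sigma(0)\,\big|\,(\sigma^\xi)_{V\setminus0}\big)}{\rho\big(\xi(0)\,\big|\,(\sigma^\xi)_{V\setminus0}\big)} .
$$

Change $\xi_\Lambda$ into $\sigma_\Lambda$ one site at a time, in increasing order. The patterns just before and just after the step at $x$ both equal $\sigma$ at the sites $y<x$ and $\xi$ at the sites $y>x$. By translation invariance of $\rho$, this step adds $D_{\Lambda-x}(\tau_x\sigma,\tau_x\xi)$ to the logarithm of the probability. Hence

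$$
\log\frac{\rho(\sigma_\Lambda)}{\rho(\xi_\Lambda)}=\sum_{x\in\Lambda}D_{\Lambda-x}(\tau_x\sigma,\tau_x\xi).
$$

Since $\mu$ and $\lambda$ are translation-invariant, the double integral in the lemma equals $\sum_{x\in\Lambda}a(\Lambda-x)$, where $a(V)=\iint D_V\,d\mu\,d\lambda$.

By (2.2), $\rho(b|\omega_{V\setminus0})$ is an average of $\gamma_0(b|\zeta)$ over configurations $\zeta$ that agree with $\omega$ on $V\setminus\{0\}$. Recall that $\gamma_0(b|\zeta)$ lies in $[c,1]$ and does not depend on $\zeta(0)$. It follows that $|D_V|$ and $|D|$ are at most $\log(1/c)$, and that

$$
\lim_{k\to\infty}\,\sup_{V\supset B_k}|D_V(\sigma,\xi)-D(\sigma,\xi)|=0
\qquad\text{whenever }\sigma^\xi\in\Omega_\gamma .
$$

By Condition C1 and bounded convergence, (2.1) applies with $a_\infty=\mathcal E(\mu,\lambda)$. $\square$

PROOF OF THEOREM 3.2. For $\rho\in\mathcal G_{\mathrm{inv}}(\gamma)$ we have $h_\Lambda(\mu|\rho)=-H_\Lambda(\mu)-\int\log\rho(\sigma_\Lambda)\,\mu(d\sigma)$. Lemma 3.4 turns this into

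$$
\frac{h_\Lambda(\mu|\rho)}{|\Lambda|}
=-h(\mu)-\mathcal E(\mu,\lambda)-\frac1{|\Lambda|}\int\log\rho(\xi_\Lambda)\,\lambda(d\xi)+o(1).
\tag{3.3}
$$

The choice $\rho=\nu$ proves item 1. If $\mu\in\mathcal G_{\mathrm{inv}}(\gamma)$, we may also choose $\rho=\mu$, as in [10], Remark 3.6. The left-hand side is then zero, so $e^\lambda_\mu$ exists. Subtracting the two instances of (3.3) gives (3.2). $\square$

PROOF OF THEOREM 3.3. Condition C2 and (3.2) give $h(\mu|\nu)=0$. By Theorem 3.2, $e^\lambda_\nu$ therefore exists and equals $e^\lambda_\mu$. The last assertion is item 1 of that theorem applied to $\alpha$. $\square$

**4. Variational principle for quasilocal measures.** We now take $\nu$ as the reference measure.

THEOREM 4.1 ([10], Theorem 4.1). *Let $\gamma$ be quasilocal and $\nu\in\mathcal G_{\mathrm{inv}}(\gamma)$. For every $\mu\in\mathcal M^+_{1,\mathrm{inv}}$ the density $h(\mu|\nu)$ exists, and it vanishes if and only if $\mu\in\mathcal G_{\mathrm{inv}}(\gamma)$. Its value is*

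$$
h(\mu|\nu)=h(\nu)-h(\mu)-\mathcal E(\mu,\nu).
\tag{4.1}
$$

PROOF. Since $\Omega_\gamma=\Omega$, Condition C1 holds with $\lambda=\nu$. By definition $e^\nu_\nu=h(\nu)$, so Theorem 3.2 gives existence and (4.1). If $\mu\in\mathcal G_{\mathrm{inv}}(\gamma)$, then (3.2) reads

$$
h_\Lambda(\mu|\nu)+h_\Lambda(\nu|\mu)=o(|\Lambda|).
$$

Both terms are nonnegative, so $h(\mu|\nu)=0$. The converse is Theorem 3.1. $\square$

The same sign argument works for discontinuous specifications, where it removes the need to verify Condition C2. Let $\mathcal M_\lambda$ be the set of $\mu\in\mathcal M^+_{1,\mathrm{inv}}$ such that $\mu(\Omega_\gamma)=1$ and $(\mu,\lambda)$ satisfies Condition C1.

COROLLARY 4.2. *Let $\gamma$ be any translation-invariant nonnull specification and $\nu\in\mathcal G_{\mathrm{inv}}(\gamma)$. The triple $(\gamma,\nu,\mathcal M_\lambda)$ satisfies the variational principle in each of the following cases:*

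1. $\lambda=\nu$;
2. *$(\nu,\lambda)$ satisfies Condition* C1.

PROOF. In case 1 the proof of Theorem 4.1 applies unchanged. In case 2, item 2 of Theorem 3.2 with $\mu=\nu$ shows that $e^\lambda_\nu$ exists. Hence $h(\mu|\nu)$ exists for all $\mu\in\mathcal M_\lambda$. If such a $\mu$ belongs to $\mathcal G_{\mathrm{inv}}(\gamma)$, the same item, used in both directions, gives

$$
h(\mu|\nu)=e^\lambda_\nu-e^\lambda_\mu=-h(\nu|\mu).
$$

Both densities therefore vanish. The second part is again Theorem 3.1. $\square$

## 5. Examples.

5.1. *Joint measures in the almost Gibbsian regime.* Suppose that each site carries a spin and a disorder variable $\eta_x$, and that under $\nu\in\mathcal G_{\mathrm{inv}}(\gamma)$ the disorder has a product law $\mathbb P$. Suppose also that $\Omega_\gamma$ contains every configuration whose disorder lies in a given set of full $\mathbb P$-measure. This is the almost Gibbsian setting of [10], Section 6.3.

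Gluing two independent samples of $\mathbb P$ produces another sample of $\mathbb P$. So every $\mu\in\mathcal M^+_{1,\mathrm{inv}}$ with disorder marginal $\mathbb P$ lies in $\mathcal M_\nu$. Corollary 4.2 gives the variational principle for these measures without any use of the quenched pressure.

5.2. *The random field Ising model.* The continuity hypothesis in Theorem 3.1 cannot be dropped. We recall in condensed form the counterexample of [10], Section 6.4, which builds on Külske [9].

Let the fields $\eta_x$ be i.i.d. with law $\mathbb P$, taking finitely many real values, at least two, each with positive probability. Let $\mu^\pm[\eta]$ be the plus and minus Ising states with coupling $\beta>0$ in the field $\eta$. Put $K^\pm(d\sigma,d\eta)=\mathbb P(d\eta)\mu^\pm[\eta](d\sigma)$.

If $b_\Lambda$ is the number of bonds leaving $\Lambda$, the Ising DLR equations give $\mu^-[\eta](\sigma_\Lambda)\le e^{4\beta b_\Lambda}\mu^+[\eta](\sigma_\Lambda)$. Integrating over the fields outside $\Lambda$, we get $h_\Lambda(K^-|K^+)\le4\beta b_\Lambda$. Thus $h(K^-|K^+)=0$.

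Let $\eta^\Lambda$ be $\eta$ with its entries in $\Lambda$ set to zero. Put $W_\Lambda=\exp\sum_{x\in\Lambda}\eta_x\sigma_x$ and $Z^\pm_\Lambda(\eta)=\mu^\pm[\eta^\Lambda](W_\Lambda)$. The identity $\mu^\pm[\eta]=W_\Lambda\,\mu^\pm[\eta^\Lambda]/Z^\pm_\Lambda(\eta)$ holds in finite volumes containing $\Lambda$ and passes to the limit. Hence $K^\pm$ is consistent with the kernels $\gamma^\pm_\Lambda$ that give $(\sigma_\Lambda,\eta_\Lambda)$ a probability proportional to

$$
\frac{\mathbb P(\eta_\Lambda)\,W_\Lambda}{Z^\pm_\Lambda(\eta)}\exp\Big(\beta\sum_{\langle xy\rangle\cap\Lambda\ne\varnothing}\sigma_x\sigma_y\Big).
$$

These kernels are translation-invariant and nonnull. They form a specification because $Z^\pm_\Lambda(\eta)=Z^\pm_\Delta(\eta)Z^\pm_\Lambda(\eta^\Delta)$ for $\Delta\subset\Lambda$.

Suppose that $K^-\in\mathcal G(\gamma^+)$, so that $\gamma^+_0=\gamma^-_0$ holds $K^-$-almost surely. Write $m^\pm=\mu^\pm[\eta^{\{0\}}](\sigma_0)$ and $t=\tanh\eta_0$. Then, almost surely, the ratio

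$$
\frac{Z^+_{\{0\}}(\eta)}{Z^-_{\{0\}}(\eta)}=\frac{1+m^+t}{1+m^-t}
$$

is the same for all possible values of $\eta_0$. This forces $m^+=m^-$. The magnetizations $\mu^\pm[\eta](\sigma_0)=(m^\pm+t)/(1+m^\pm t)$ then coincide almost surely.

Consequently, whenever the two magnetizations differ with positive probability, we have $h(K^-|K^+)=0$ but $K^-\notin\mathcal G(\gamma^+)$. Bricmont and Kupiainen [2] showed that they do differ for $d\ge3$, low temperature and weak symmetric disorder.
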